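\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{R}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Unit}{\mathbf 1}
\newcommand{\Tri}{\mathcal T}
\newcommand{\KKcat}{\mathfrak{KK}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm K}
\newcommand{\Cont}{\mathrm C}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[Additivity of traces by deformation]{Additivity of traces by deformation and the equivariant Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

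\begin{abstract}
We give a short proof of the theorem of Dell'Ambrogio, Emerson, Kandelaki and Meyer that traces in equivariant Kasparov theory are additive. We multiply the first map of an exact triangle by a polynomial variable and use that the trace is cyclic. No spectra or other homotopical models are needed, and the proof covers all dualisable objects. The Lefschetz formula of the same authors for Hodgkin Lie groups also follows from cyclicity. We show that the dualisability claim attached to that formula is false as stated, and correct it.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dual} of an object $A$ in a symmetric monoidal category with unit $\Unit$ consists of an object $A^*$ and morphisms $\eta\colon\Unit\to A\otimes A^*$ and $\varepsilon\colon A^*\otimes A\to\Unit$ such that
\[
(\id_A\otimes\varepsilon)(\eta\otimes\id_A)=\id_A,\qquad
(\varepsilon\otimes\id_{A^*})(\id_{A^*}\otimes\eta)=\id_{A^*}.
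\]
If a dual exists, then $A$ is \emph{dualisable}, and each $f\colon A\to A$ has a \emph{trace}
\[
\tr f\colon\quad \Unit\xrightarrow{\eta}A\otimes A^*\cong A^*\otimes A
\xrightarrow{\id\otimes f}A^*\otimes A\xrightarrow{\varepsilon}\Unit.
\]

Dell'Ambrogio, Emerson, Kandelaki and Meyer \cite{DEKM} state two main theorems about traces in the Kasparov category $\KKcat^G$ of separable $G$-$\Cst$-algebras. The first is a Lefschetz formula. It identifies $\tr f$, which lies in the representation ring $\Rep(G)$, with the graded Hattori--Stallings trace of $\K^G_*(f)$. We prove it in the following form. By the \emph{bootstrap class} we always mean the class of separable $\Cst$-algebras that are $\KK$-equivalent to commutative ones, any group action being ignored.

\begin{thm}\label{thm:Lefschetz}
Suppose that the compact Lie group $G$ is connected and that $\pi_1(G)$ has no torsion. Let $A$ be an object of $\KKcat^G$ for which the $\Rep(G)$-module $\K^G_*(A)$ is finitely generated.
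\begin{enumerate}
\item[(a)] If $G\ltimes A$ is in the bootstrap class, then $A$ is dualisable and in the bootstrap class.
\item[(b)] If $A$ is dualisable and in the bootstrap class, then every $f\in\KK^G_0(A,A)$ satisfies $\tr f=\tr\K^G_*(f)$.
\end{enumerate}
\end{thm}

Part (b) is the formula of \cite[Theorem 1.1]{DEKM}, under the hypotheses made there, in every case where $\tr f$ is defined. That theorem also claims that $A$ is dualisable as soon as $A$, rather than $G\ltimes A$, is in the bootstrap class. \emph{This claim is false}, already for the circle group (Example~\ref{exa:counter}). Part (a) replaces it. The hypothesis of (a) holds throughout the localising subcategory generated by $\Unit$, which is the case that the argument in \cite{DEKM} actually treats.

The second theorem, to which most of \cite{DEKM} is devoted, is the Additivity Theorem. Its new proof is the main purpose of this article.

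\begin{thm}\label{thm:additivity}
Let $G$ be a second countable, locally compact group, or such a Hausdorff groupoid with Haar system. In the real or complex category $\KKcat^G$, let
\[
A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}A[1]
\]
be an exact triangle with $A$ and $B$ dualisable. Then $C$ is dualisable. Given endomorphisms $f_A$ of $A$ and $f_B$ of $B$ with $uf_A=f_Bu$, there is an endomorphism $f_C$ of $C$ with
\[
f_Cv=vf_B,\qquad wf_C=f_A[1]w,\qquad \tr f_C=\tr f_B-\tr f_A.
\]
This applies, in particular, to all exact triangles in the thick subcategory $\langle\Unit\rangle$ generated by $\Unit$.
\end{thm}

The last assertion, for cocompact proper $G$, is \cite[Theorem 1.2]{DEKM}.

The difficulty lies in choosing $f_C$. Even in derived categories, the first two equations do not imply the third \cite{Ferrand}. The known general proofs therefore use more structure than a triangulation. May \cite{May} imposes axioms on tensor products of triangles and verifies them in model categories. Groth, Ponto and Shulman work with derivators \cite{GPS,PS}. Ramzi \cite{Ramzi} uses stable $\infty$-categories and the additivity of topological Hochschild homology. To apply these results to Kasparov theory, one must first supply the extra structure. This is done in \cite{DEKM} by a monoidal functor to module spectra; for countable groups, one may instead use the stable $\infty$-category of Bunke, Engel and Land \cite{BEL}. For compact Lie groups, Dell'Ambrogio, Emerson and Meyer \cite{DEM} compute traces in the equivariant bootstrap class by passing to fields. That method cannot detect nilpotent endomorphisms of $\Unit$, which occur for groupoids.

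Our proof uses ordinary exact triangles only. We adjoin a variable $z$ to $\KKcat^G$ and replace $u$ by $zu$. At $z=0$ the new triangle splits, so that additivity is obvious there. Cyclicity of the trace relates the cones of $u$ and $zu$ up to a factor $z$, and we obtain $f_C$ by taking a coefficient of $z$. The variable comes from passing to $G\times\SO(3)$, because the representation ring of $\SO(3)$ is $\Z[z]$.

Degenerating an extension to a split one by rescaling is a classical idea, familiar from the Rees construction. It is related to the treatment of traces by filtered complexes in \cite[Chapter V]{Illusie}. What appears to be new is that the argument needs neither filtered objects nor coherent choices of maps between cones. For Theorem~\ref{thm:Lefschetz}, the use of the field of fractions of $\Rep(G)$ is taken from \cite{DEM}, and the last step is modelled on the Atiyah--Segal Completion Theorem \cite{AS}.

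\subsection*{Outline of the article}
Section~\ref{sec:traces} collects formal properties of traces and duals. Section~\ref{sec:variable} introduces the variable $z$, and Section~\ref{sec:additivity} contains the proof of Theorem~\ref{thm:additivity}. Theorem~\ref{thm:Lefschetz} and the counterexample are in Section~\ref{sec:Hodgkin}, which does not depend on Sections \ref{sec:variable} and~\ref{sec:additivity}.

\section{Traces and duals in Kasparov categories}\label{sec:traces}

We use the standard foundations of Kasparov theory \cite{Kasparov,LeGall,MN1}. The category $\KKcat^G$ is triangulated and symmetric monoidal. For a groupoid, the tensor product is taken over the object space $G^0$, and $\Unit=\Cont_0(G^0)$. Countable $\Cst$-direct sums are coproducts. The tensor product preserves coproducts and exact triangles in each variable. Idempotents split, as in any triangulated category with countable coproducts \cite[Proposition 1.6.8]{Neeman}.

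Composition and traces are linear over the endomorphism ring of $\Unit$. Strong symmetric monoidal functors preserve duals and traces. For dualisable objects $X$ and $Y$ and morphisms $a\colon X\to Y$ and $b\colon Y\to X$, we have the \emph{cyclicity} relation $\tr(ab)=\tr(ba)$; see \cite{JSV}. Finally, $\tr(f[1])=-\tr f$. Indeed, the trace is multiplicative for $\otimes$, and desuspension is tensoring with the invertible object $\Cont_0(\R)$, whose identity has trace $-1$ because the flip on $\R^2$ reverses orientation.

\begin{lem}\label{lem:split}
In the situation of Theorem~\textup{\ref{thm:additivity}}, suppose that $u=0$. Then any $g\colon C\to C$ with $gv=vf_B$ and $wg=f_A[1]w$ has trace $\tr f_B-\tr f_A$.
\end{lem}

\begin{proof}
The triangle splits, so $C\cong B\oplus A[1]$ is dualisable and there are $r,s$ with $rv=\id$, $ws=\id$ and $vr+sw=\id$. By cyclicity,
\[
\tr g=\tr(rgv)+\tr(wgs)=\tr f_B+\tr(f_A[1]).\qedhere
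\]
\end{proof}

The next lemma is well known for categories with internal Hom functors. We give a proof that does without them.

\begin{lem}\label{lem:thick}
The dualisable objects of $\KKcat^G$ form a thick subcategory, which contains $\langle\Unit\rangle$.
\end{lem}

\begin{proof}
Call a morphism $X\to Y$ a \emph{zigzag} if it equals $(\id_Y\otimes\varepsilon)(\eta\otimes\id_X)$ for some object $D$ and some $\eta\colon\Unit\to Y\otimes D$ and $\varepsilon\colon D\otimes X\to\Unit$. (These are the thick morphisms of \cite{ST}.) Zigzags form an ideal: to add two of them, take the direct sum of the objects $D$.

An object $X$ is dualisable if and only if $\id_X$ is a zigzag (compare \cite[Exercise IV.1.4]{MacLane}). For if $(D,\eta,\varepsilon)$ represents $\id_X$, then $e=(\varepsilon\otimes\id_D)(\id_D\otimes\eta)$ satisfies $(\id_X\otimes e)\eta=\eta$. Hence $e$ is idempotent, and its image is a dual of $X$. It follows that retracts of dualisable objects are dualisable. So are their suspensions and desuspensions, since $\Unit[1]$ is invertible.

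Now let $A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}A[1]$ be exact, with $A$ and $B$ dualisable. Choose an exact triangle $D\xrightarrow{j}B^*\xrightarrow{u^*}A^*\to D[1]$. We have
\[
(v\otimes u^*)\eta_B=(vu\otimes\id)\eta_A=0,\qquad
\varepsilon_B(j\otimes u)=\varepsilon_A(u^*j\otimes\id)=0.
\]
By exactness, there are $\eta\colon\Unit\to C\otimes D$ and $\varepsilon\colon D\otimes C\to\Unit$ with
\[
(\id\otimes j)\eta=(v\otimes\id)\eta_B,\qquad
\varepsilon(\id\otimes v)=\varepsilon_B(j\otimes\id).
\]
The resulting zigzag $a\colon C\to C$ satisfies $av=v(\id\otimes\varepsilon_B)(\eta_B\otimes\id)=v$. So $\id_C-a$ factors through the dualisable object $A[1]$ and is a zigzag as well. Thus $\id_C$ is a zigzag.
\end{proof}

\section{Adjoining a variable to Kasparov theory}\label{sec:variable}

Put $H=\SO(3)$, $\Tri=\KKcat^G$ and $\Tri'=\KKcat^{G\times H}$. We regard objects and morphisms of $\Tri$ as lying in $\Tri'$ by letting $H$ act trivially. Forgetting the $H$-action gives a left inverse $\rho\colon\Tri'\to\Tri$. Both functors are exact and strong symmetric monoidal.

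Over $\R$ as well as over $\C$, the group $H$ has one irreducible representation $V_n$ of each odd dimension $2n+1$ and no others, and the commutant of $V_n$ is the ground field. Let
\[
z=[V_1]-3.
\]
Since $V_1\otimes V_n\cong V_{n-1}\oplus V_n\oplus V_{n+1}$ for $n\ge1$, the families $(z^n)_{n\ge0}$ and $([V_n])_{n\ge0}$ are both $\Z$-bases of the representation ring of $H$. We view $z$ as an element of $\Tri'(\Unit,\Unit)$. Then $\rho(z)=0$, so $\rho$ plays the role of evaluation at $z=0$. The map $\delta$ below extracts the coefficient of $z$.

\begin{prop}\label{pro:variable}
For objects $X,Y$ of $\Tri$, multiplication by $z$ on $\Tri'(X,Y)$ is injective. There are additive maps $\delta\colon\Tri'(X,Y)\to\Tri(X,Y)$ that commute with composition with morphisms of $\Tri$ on either side and satisfy
\[
\delta(zx)=\rho(x).
\]
If $X=Y$ is dualisable, then $\tr\delta(x)=\delta(\tr x)$.
\end{prop}

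\begin{proof}
Let $Y_\infty=\bigoplus_{n\ge0}Y$. Let $\kappa,\zeta\in\Tri'(Y_\infty,Y)$ be the morphisms that restrict to $[V_n]\cdot\id_Y$ and $z^n\cdot\id_Y$, respectively, on the $n$th summand. We first check that
\begin{equation}\label{eq:GJ}
\Tri(X,Y_\infty)\to\Tri'(X,Y),\qquad y\mapsto\kappa y,
\end{equation}
is bijective. This is the Green--Julg Theorem \cite{Julg} in the easy case of a trivial action.

A Hilbert $Y_\infty$-module is a sequence $(E_n)$ of Hilbert $Y$-modules. Its adjointable operators are the bounded sequences $(F_n)$ of adjointable operators, and its compact operators are the null sequences of compact ones. The class $\kappa$ is represented by $\bigoplus V_n\otimes Y$, with $Y_\infty$ acting diagonally. So \eqref{eq:GJ} is given on Kasparov cycles by
\[
(E_n,F_n)_{n\ge0}\mapsto\Bigl(\bigoplus V_n\otimes E_n,\ \bigoplus\id\otimes F_n\Bigr).
\]
By the Peter--Weyl Theorem, every $H$-equivariant Hilbert $Y$-module $E$ decomposes naturally in this way, with $E_n=\Hom_H(V_n,E)$. By Schur's Lemma, its $H$-invariant operators are those of the form $\bigoplus\id\otimes F_n$, and such an operator is compact exactly when $(F_n)$ is. The grading and the actions of $X$ and $G$ commute with $H$ and so respect the decomposition. Thus cycles for $\Tri(X,Y_\infty)$ are the same as cycles for $\Tri'(X,Y)$ with $H$-invariant operator. The same holds for homotopies, which are cycles over $\Cont([0,1],Y)$. Averaging over $H$ makes the operator of any cycle or homotopy invariant. It is a compact perturbation and leaves invariant operators unchanged. Hence \eqref{eq:GJ} is bijective.

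The change of basis from $([V_n])$ to $(z^n)$ defines an automorphism $\theta$ of the coproduct $Y_\infty$ in $\Tri$ with $\zeta=\kappa\theta$. So each $x\in\Tri'(X,Y)$ equals $\zeta y$ for a unique $y\in\Tri(X,Y_\infty)$. Define $\delta(x)=p_1y$, where $p_n\colon Y_\infty\to Y$ is the $n$th projection.

Let $s\colon Y_\infty\to Y_\infty$ shift each summand to the next. Then $z\zeta=\zeta s$, and $s$ has a left inverse. So multiplication by $z$ is injective. Since $p_1s=p_0=\rho(\zeta)$, we get $\delta(zx)=\rho(x)$.

The morphisms $\zeta$ and $p_1$ are natural for morphisms $Y\to Y'$ in $\Tri$ and compatible with tensoring by objects of $\Tri$, as one sees on each summand. Hence $\delta$ commutes with composition with morphisms of $\Tri$ and with tensoring by objects of $\Tri$. The trace on $X$ is built from these two operations, so $\delta$ commutes with it.
\end{proof}

\section{The Additivity Theorem}\label{sec:additivity}

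\begin{proof}[Proof of Theorem~\textup{\ref{thm:additivity}}]
Work in $\Tri'$ and let $C'$ be a cone of $zu$. By Lemma~\ref{lem:thick}, applied to $G$ and to $G\times H$, both $C$ and $C'$ are dualisable. The left squares in the following diagram commute, so we may choose $\alpha$ and $\beta$ that complete them to morphisms of exact triangles:
\[
\xymatrix@C+1em{
A\ar[r]^{u}\ar[d]_{f_A}&B\ar[r]^{v}\ar[d]^{zf_B}&C\ar[r]^-{w}\ar@{.>}[d]^{\beta}&A[1]\ar[d]^{f_A[1]}\\
A\ar[r]^{zu}\ar[d]_{z}&B\ar[r]^{v'}\ar@{=}[d]&C'\ar[r]^-{w'}\ar@{.>}[d]^{\alpha}&A[1]\ar[d]^{z}\\
A\ar[r]^{u}&B\ar[r]^{v}&C\ar[r]^-{w}&A[1].
}
\]
Choose also $g\colon C'\to C'$ such that $(f_A,f_B,g)$ is an endomorphism of the middle row. Since $\rho(zu)=0$, Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:special}
\rho(\tr g)=\tr f_B-\tr f_A.
\end{equation}

Both $\beta\alpha$ and $zg$ complete $(zf_A,zf_B)$ to an endomorphism of the middle row. So their difference $\varphi=\beta\alpha-zg$ satisfies $\varphi v'=0$ and $w'\varphi=0$. We move this error term from $C'$ to $C$.

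Since $w'\varphi=0$, there is $b\colon C'\to B$ with $\varphi=v'b$. The morphism $bv'u\in\Tri'(A,B)$ is annihilated by $z$, because $v'\circ zu=0$. Hence $bv'u=0$ by Proposition~\ref{pro:variable}. So there is $c\colon C\to B$ with $bv'=cv$. Then
\begin{gather*}
vcv=\alpha v'bv'=\alpha\varphi v'=0,\\
\tr(vc)=\tr(cv)=\tr(bv')=\tr(v'b)=\tr\varphi.
\end{gather*}
As $wv=0$, the endomorphism $h=\alpha\beta-vc$ of $C$ therefore satisfies
\[
hv=z\,vf_B,\qquad wh=z\,f_A[1]w,\qquad
\tr h=\tr(\beta\alpha)-\tr\varphi=z\tr g.
\]
Put $f_C=\delta(h)$ and apply $\delta$ to these three equations. Proposition~\ref{pro:variable} and \eqref{eq:special} yield
\[
f_Cv=vf_B,\qquad wf_C=f_A[1]w,\qquad
\tr f_C=\rho(\tr g)=\tr f_B-\tr f_A.\qedhere
\]
\end{proof}

\section{Trace computations for Hodgkin Lie groups}\label{sec:Hodgkin}

From now on, algebras are complex and $G$ is a \emph{Hodgkin Lie group}, that is, a group as in Theorem~\ref{thm:Lefschetz}. We use the following known results.
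\begin{enumerate}
\item[(H1)] The ring $R=\Rep(G)$ has the form $\Z[x_1,\dots,x_k,y_1^{\pm1},\dots,y_l^{\pm1}]$; see \cite{Steinberg}. So it is a Noetherian domain of finite global dimension.
\item[(H2)] The algebras with trivial action generate $\KKcat^G$ as a localising subcategory, and $\Cont(G)$ with the translation action lies in $\langle\Unit\rangle$; see \cite{MN2} and \cite[Section 3]{Goffeng}.
\item[(H3)] The bootstrap class is a localising subcategory of $\KKcat$, and its objects satisfy the Universal Coefficient Theorem \cite{RS}. In particular, those with vanishing $\K$-theory are zero in $\KKcat$.
\end{enumerate}
We need (H2) only through the two implications
\begin{align}
\K^G_*(N)=0&\implies\K_*(N)=0,\label{eq:MNa}\\
G\ltimes N\cong0\text{ in }\KKcat&\implies N\cong0\text{ in }\KKcat^G.\label{eq:MNb}
\end{align}
For the first, $\K^G_*(Q\otimes N)$ vanishes for all $Q$ in $\langle\Unit\rangle$, and it is $\K_*(N)$ for $Q=\Cont(G)$. For the second, the Green--Julg Theorem gives $\KK^G_*(D,N)\cong\KK_*(D,G\ltimes N)=0$ when $G$ acts trivially on $D$. So $\KK^G_*(D,N)=0$ for all $D$.

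The Hattori--Stallings trace of an endomorphism of a finitely generated $R$-module is the alternating sum of the traces of a lift to a finite projective resolution. For $\Z/2$-graded modules, the odd part is counted with a minus sign. Let $\F$ be the field of fractions of $R$. Tensoring with $\F$ keeps resolutions exact. Hence $\tr\K^G_*(f)\in R\subseteq\F$ is just the supertrace of the induced map on the vector space $\K^G_*(A)\otimes_R\F$.

\subsection{The Lefschetz formula}

Call an object \emph{free} if it has the form $\Unit^m\oplus\Unit[1]^n$. The following proposition is contained in \cite[Section 3]{DEM}. We deduce it from cyclicity.

\begin{prop}\label{pro:cellular}
If $P\in\langle\Unit\rangle$, then $\tr f=\tr\K^G_*(f)$ for all $f\colon P\to P$.
\end{prop}

\begin{proof}
Both sides are $R$-linear and cyclic. They agree on free objects, where an endomorphism is a pair of matrices over $R$ and each side is the difference of their traces.

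Choose a free object $L$ and $i\colon L\to P$ that induces an isomorphism on $\K^G_*({-})\otimes_R\F$. The map
\[
i_*\colon\KK^G_*(X,L)\otimes_R\F\to\KK^G_*(X,P)\otimes_R\F
\]
is bijective for $X=\Unit$, hence for all $X\in\langle\Unit\rangle$ by the Five Lemma. Taking $X=P$ and clearing denominators, we find $q\colon P\to L$ and $r\in R\setminus\{0\}$ with $iq=r\cdot\id_P$. Then
\[
r\tr f=\tr(qfi)=\tr\K^G_*(qfi)=r\tr\K^G_*(f),
\]
and we may cancel $r$.
\end{proof}

\begin{lem}\label{lem:approx}
If $\K^G_*(A)$ is finitely generated, then there are $P\in\langle\Unit\rangle$ and $p\colon P\to A$ such that $\K^G_*(p)$ is invertible.
\end{lem}

\begin{proof}
We use induction on the projective dimension of $\K^G_*(A)$, which is finite by (H1). Choose a free object $L$ and a morphism $L\to A$ that is surjective on $\K^G_*$. If $\K^G_*(A)$ is projective, a splitting of this surjection gives an idempotent endomorphism of $L$, and we take its image for $P$. Otherwise, form an exact triangle $A'\to L\to A\to A'[1]$. Then $\K^G_*(A')$ is the kernel of the surjection, so it is finitely generated and has smaller projective dimension. Let $P'\to A'$ be given by the induction hypothesis, and let $P$ be a cone of $P'\to A'\to L$. Complete $P'\to A'$ and $\id_L$ to a morphism of triangles. Its third component $p$ works by the Five Lemma.
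\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Lefschetz}}]
Take $p\colon P\to A$ from Lemma~\ref{lem:approx} and let $N$ be its cone. Then $\K_*(G\ltimes N)=\K^G_*(N)=0$. Both $P$ and $G\ltimes P$ are in the bootstrap class, because $\C$ and $\Cst(G)$ are.

(a) Here $G\ltimes N$ is in the bootstrap class, so it is zero in $\KKcat$ by (H3). By \eqref{eq:MNb}, $p$ is invertible. Thus $A\cong P$ is in the bootstrap class, and it is dualisable by Lemma~\ref{lem:thick}.

(b) The map $p_*\colon\KK^G_*(X,P)\to\KK^G_*(X,A)$ is bijective for $X=\Unit$, hence for $X=P$. So there is $f'\colon P\to P$ with $pf'=fp$. Proposition~\ref{pro:cellular} gives $\tr f'=\tr\K^G_*(f)$. It remains to prove $\tr f=\tr f'$. This is clear in the situation of (a). In general, we show that $p$ becomes invertible after tensoring with a free action of a maximal torus $T=\mathrm U(1)^d$ of $G$.

The algebra $N$ is in the bootstrap class, and $\K_*(N)=0$ by \eqref{eq:MNa}. So $N\cong0$ in $\KKcat$. Restrict all actions to $T$. The diagonal action on $N\otimes\Cont(T)$ is conjugate to the action on the second factor alone. Hence $N\otimes\Cont(T)\cong0$ in $\KKcat^T$. For $n\ge1$, let $Q=\Cont\bigl((S^{2n-1})^d\bigr)$, with $T$ acting by scalar multiplication on the factors $S^{2n-1}\subseteq\C^n$. This space is built from finitely many free $T$-cells, so $Q$ lies in the thick subcategory generated by $\Cont(T)$. Therefore $N\otimes Q\cong0$, and $p\otimes\id_Q$ is invertible in $\KKcat^T$.

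For dualisable $X$, the formula defining the trace, tensored with $Q$, assigns to each endomorphism of $X\otimes Q$ its \emph{partial trace} $\tr_Q$, an endomorphism of $Q$. It satisfies $\tr_Q(f\otimes\id_Q)=(\tr f)\cdot\id_Q$. It is also cyclic \cite{JSV}: for any $b\colon A\otimes Q\to P\otimes Q$,
\[
\tr_Q\bigl((p\otimes\id_Q)\,b\bigr)=\tr_Q\bigl(b\,(p\otimes\id_Q)\bigr).
\]
For $b=(p\otimes\id_Q)^{-1}(f\otimes\id_Q)$, this reads $(\tr f)\cdot\id_Q=(\tr f')\cdot\id_Q$. So the image of $\tr f-\tr f'$ in $\Rep(T)=\Z[t_1^{\pm1},\dots,t_d^{\pm1}]$ annihilates
\[
\K^T_0(Q)=\K^0\bigl((\C\mathrm P^{n-1})^d\bigr)
=\Rep(T)\big/\bigl((1-t_1)^n,\dots,(1-t_d)^n\bigr).
\]
As $n$ is arbitrary, this Laurent polynomial vanishes to infinite order at $(1,\dots,1)$ and is thus zero. Restriction $\Rep(G)\to\Rep(T)$ is injective because $G$ is connected. Hence $\tr f=\tr f'$.
\end{proof}

\subsection{A counterexample}

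The proof of \cite[Theorem 1.1]{DEKM} asserts that every $G$-action on an algebra in the bootstrap class lies in the localising subcategory generated by $\Unit$. The following example refutes this assertion and the dualisability claim derived from it.

\begin{example}\label{exa:counter}
By Skandalis \cite{Skandalis}, there is a separable $\Cst$-algebra $E$ outside the bootstrap class. Choose $E_0$ in the bootstrap class with the same $\K$-theory. The Universal Coefficient Theorem provides a morphism $E_0\to E$ in $\KKcat$ that is invertible on $\K$-theory. Its cone $D$ satisfies $\K_*(D)=0$, but $D\not\cong0$ in $\KKcat$.

Let $G=\mathrm U(1)$, so that $R=\Z[t^{\pm1}]$. Let $Y$ be a cone of $t^2-t+1\colon\Unit\to\Unit$. This polynomial has the value $1$ at $t=1$, so $Y\cong0$ in $\KKcat$. The crossed product $G\ltimes Y$ is in the bootstrap class and has $\K_0=R/(t^2-t+1)\cong\Z^2$ and $\K_1=0$. So it is $\KK$-equivalent to $\C^2$. Let $G$ act trivially on $D$ and put $B=Y\otimes D$. In $\KKcat$ we have
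\[
B\cong0,\qquad G\ltimes B=(G\ltimes Y)\otimes D\cong D\oplus D.
\]
Hence $\K^G_*(B)=0$, but $B\not\cong0$ in $\KKcat^G$.

Now let $A=\bigoplus_{n\ge0}B$. Then $A\cong0$ in $\KKcat$ and $\K^G_*(A)=0$, so $A$ satisfies all hypotheses of \cite[Theorem 1.1]{DEKM}. Suppose that $A$ were dualisable. Then the functor $\KK^G_0(A,{-})\cong\K^G_0({-}\otimes A^*)$ would preserve countable direct sums. So $\id_A$ would factor through a finite partial sum, and almost all projections $A\to B$ would vanish in $\KKcat^G$. These projections have right inverses, which would force $B\cong0$ in $\KKcat^G$. Thus $A$ is not dualisable.
\end{example}

\end{document}
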